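\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The quadratic Lagrange spectrum of almost every quadratic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We order the real quadratic numbers by the length $\ell$ of their closed
geodesics. For almost all of them, Hall's ray of the quadratic Lagrange
spectrum has length asymptotic to $\pi^2/24\ell$, and the spectrum begins
with isolated points. The Hurwitz constant, multiplied by $12\ell/\pi^2$,
has a limit distribution, given by an Euler product over the closed
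geodesics of the modular surface. In particular, the formula for the
Hurwitz constant conjectured by Bugeaud fails for more than $61\%$ of real
quadratic numbers.
\end{abstract}
\maketitle

\section{Introduction}

Dirichlet's theorem shows that $\liminf_{k\to\infty}k\|k\xi\|\le1$ for every
irrational $\xi$. The values of this lower limit form the classical Lagrange
spectrum, and both of its ends are understood. Its maximum is the Hurwitz
constant $1/\sqrt5$, the first term of Markoff's discrete sequence. At the
other end lies an interval found by Hall, whose exact length was computed by
Freiman. See \cite{cf} for these results.

Parkkonen and Paulin \cite{pp} introduced an analogue in which the rationals
are replaced by the orbit
$\Theta_\alpha=PSL(2,\mathbb Z)\{\alpha,\alpha^\sigma\}$ of a real quadratic
number $\alpha$ and its Galois conjugate. The \emph{quadratic Lagrange
spectrum} $Sp_\alpha$ consists of the numbers
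$$c_\alpha\xi=\liminf_{\beta\in\Theta_\alpha,\ |\beta-\beta^\sigma|\to0}
\frac{2|\xi-\beta|}{|\beta-\beta^\sigma|},\qquad
\xi\in\mathbb R\setminus(\mathbb Q\cup\Theta_\alpha).$$
They proved that it is compact. Lin \cite{lin} proved that it contains a
Hall's ray, that is, a nontrivial interval $[0,\psi]$. The length obtained
there decays at least exponentially with the period of $\alpha$.

We find the asymptotic length of the ray for almost every $\alpha$. Let
$\ell(\alpha)$ be the length of the closed geodesic of the modular surface
attached to $\alpha$. It is twice the logarithm of the fundamental solution
of the corresponding Pell equation. We may assume that $\alpha$ has a purely
periodic continued fraction. Let $\mathcal Q(L)$ be the finite set of such
$\alpha$ with $\ell(\alpha)\le L$. A property holds for \emph{almost every}
$\alpha$ if the proportion of $\mathcal Q(L)$ having it tends to $1$ as
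$L\to\infty$. Put
$$S_\alpha=\frac{12\,\ell(\alpha)}{\pi^2}\,Sp_\alpha .$$

\begin{theorem}\label{main1}
Let $\epsilon>0$. For almost every $\alpha$,
$$[0,\tfrac12-\epsilon]\subset S_\alpha
\qquad\text{and}\qquad
\operatorname{Leb}\big(S_\alpha\setminus[0,\tfrac12]\big)<\epsilon .$$
Thus the length of the maximal Hall's ray of $Sp_\alpha$ and the Lebesgue
measure of $Sp_\alpha$ are both asymptotic, in probability, to
$\pi^2/(24\,\ell(\alpha))$.
\end{theorem}

The Hurwitz constant is $K_\alpha=\max Sp_\alpha$. Bugeaud \cite{bu} showed
that $K_\varphi=3/\sqrt5-1$ for the golden ratio $\varphi$, and Pejkovi\'c
\cite{pe} showed that no $K_\alpha$ is larger. Lin \cite{lin} computed
$K_\alpha$ for $\alpha=[\overline{u,v}]$ with $v\ge u\ge9$, and asked whether
those spectra begin with a discrete sequence.

Our second theorem describes the top of the spectrum for almost every
$\alpha$. Let $P$ run over the unoriented primitive closed geodesics of the
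modular surface. Call $P$ reciprocal if it passes through the cone point of
order two, and so retraces itself. Let $\lambda_P$ be the length of $P$,
divided by two if $P$ is reciprocal. Write $c_\alpha P$ for the common value
of $c_\alpha\xi$ at the endpoints $\xi$ of the lifts of $P$, omitting the
geodesic of $\alpha$ itself. Let $E_P$ be independent exponential random
variables of mean one.

\begin{theorem}\label{main2}
Let $x>1$. For almost every $\alpha$, the numbers $\xi$ with
$12\pi^{-2}\ell(\alpha)\,c_\alpha\xi>x$ are all quadratic and form finitely
many $PSL(2,\mathbb Z)$-orbits. For $\alpha$ uniform in $\mathcal Q(L)$, the
point process $\{12\pi^{-2}\ell(\alpha)\,c_\alpha P\}_P$ converges in law on
$(x,\infty)$ to $\{E_P/\lambda_P\}_P$, and
\begin{equation}\label{law}
\lim_{L\to\infty}
\frac{\#\{\alpha\in\mathcal Q(L):12\pi^{-2}\ell(\alpha)K_\alpha\le x\}}
{\#\mathcal Q(L)}
=\prod_P\big(1-e^{-x\lambda_P}\big).
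\end{equation}
For $x\le1$ the limit in \eqref{law} is zero.
\end{theorem}

\begin{remark}
If $Z$ is the Selberg zeta function of the modular group, the square of the
product in \eqref{law} is
$$\frac{Z(x)}{Z(x+1)}\prod_{P\text{ reciprocal}}\tanh\frac{x\lambda_P}{2}.$$
Since $\sum e^{-\lambda_P}=\infty$, almost surely infinitely many
$E_P/\lambda_P$ exceed $1$. Hence, for each $k$, almost every spectrum begins
with at least $k$ isolated points. This answers the analogue of Lin's
question for typical $\alpha$.
\end{remark}

\begin{remark}
Bugeaud conjectured that
$K_\alpha=\max\{c_\alpha\varphi,\lim_m c_\alpha[\overline m]\}$; see
\cite{bu} and \cite[Remark 1.3]{lin}. By Theorem \ref{main2}, the second term
is smaller than $K_\alpha$ for almost every $\alpha$. The proof shows that
the limit law holds jointly with the labels $P$, so every $P$ is the unique
extremal geodesic for a positive proportion of $\alpha$. For the golden ratio
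$\lambda_P=2\log\varphi$, and this proportion is less than
$\mathbb P(E_P>\lambda_P)=\varphi^{-2}<0.382$. The formula therefore fails
for more than $61\%$ of quadratic numbers.
\end{remark}

The two thresholds have a simple explanation. At the value $x$ of the
rescaled spectrum, approximations from $\Theta_\alpha$ remove geodesic rays
at rate $x$, while rays branch at rate $1$. Nonperiodic rays thus survive
only for $x\le1$. To realize a \emph{prescribed} value, two rays tied by a
M\"obius relation must survive together, and this requires $2x\le1$.

The closest precedent for Theorem \ref{main2} is due to McGoff \cite{mg}. When
long words are forbidden independently in a subshift of finite type, he
expresses the limiting probability of emptiness by the zeta function, and
finds only periodic orbits in the subcritical range. Stopping a path at its
first self-encounters, as in Section 4, is also the idea of \cite{cr}. For
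Theorem \ref{main1} we adapt the recurrent sets of configurations of Moreira
and Yoccoz \cite{my}; see also \cite{ds} for differences of random Cantor
sets. Here all the forbidden intervals come from one closed orbit, the
surface has a cusp, and the two rays must be joined up again to produce a
lower limit.

Section 2 contains the geometric and probabilistic preliminaries. Theorem
\ref{main1} is proved in Section 3. Theorem \ref{main2} is proved in Section
4, which does not depend on Section 3.

\section{Preliminaries}

From now on $\alpha$ is uniform in $\mathcal Q(L)$, and w.h.p.\ means with
probability tending to $1$. Put $\Lambda=\log L$, choose
$T\sim\Lambda^{1/3}$ with $e^T\in\mathbb N$, and set
$$r=L^{-1/2},\quad \rho=re^{10T},\quad Y=r^{-1}e^{-30T},\quad
D=\lceil\Lambda^2\rceil,\quad c(x)=\frac{\pi^2x}{12L}.$$
Note that $\Lambda^{O(1)}=e^{o(T)}$ and $e^{O(T^2)}=L^{o(1)}$. Implied
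constants may depend on fixed parameters such as $x$ and $\epsilon$.

\subsection{Geodesics}
Let $G=PSL(2,\mathbb R)$ and $\Gamma=PSL(2,\mathbb Z)$. Give the unit tangent
bundle of the upper half plane $\mathbb H$ its usual invariant metric $d$.
Write $v_t$ for the geodesic flow, which expands distances by $O(e^{|t|})$,
and $\bar v$ for the opposite vector. The \emph{height} of a point $z$, or of
a vector at $z$, is $\hgt z=\max_{\gamma\in\Gamma}\operatorname{Im}\gamma z$.
An \emph{elliptic point} is a point of $\Gamma i$.

For oriented geodesics $g,h$ with endpoints $g^\pm,h^\pm$ put
$$q(g,h)=\frac{2|g^+-h^+||g^--h^-|}{|g^+-g^-||h^+-h^-|}.$$
This is $G$-invariant, and for $g^-=\infty$ it is the quotient in the
definition of $c_\alpha$. Let $v$ be tangent to $g$, and move $v$ to the
upward vector at $i$. If $h$ then runs from $s$ to $1/u$, we call $(s,u)$ the
\emph{coordinates of $h$ at $v$}. Its coordinates at $v_t$ are
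$(e^{-t}s,e^tu)$. In these coordinates $q$ and the Liouville measure are
\begin{equation}\label{coord}
q(g,h)=\frac{2|su|}{|1-su|},\qquad
d\vol=\frac{dh^+dh^-}{(h^+-h^-)^2}=\frac{ds\,du}{(1-su)^2}.
\end{equation}
If $q(g,h)$ is small and positive, the \emph{centre} of $h$ on $g$ is the
point where $|s|=|u|$. By \eqref{coord}, the geodesics with $q(g,h)<c$ and
centre in a given segment of length $p$ have volume $2cp$.

A \emph{$\delta$-encounter} of $v$ and $v'$ is an element $\gamma\in\Gamma$
with $d(v,\gamma v')\le\delta$ (a direct encounter) or
$d(v,\gamma\bar v')\le\delta$ (a reverse one). For vectors on one or two
given segments, an encounter is \emph{trivial} if $\gamma=1$ and both vectors
are on the same segment. The segments are \emph{$\delta$-separated} if all
their $\delta$-encounters are trivial.

\begin{lemma}\label{geom}
\emph{(a)} Suppose $d(v_p,\gamma v)\le\delta$, where $1\ne\gamma\in\Gamma$
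and $\delta\hgt v$ is sufficiently small. Then $|p|>1$, $\gamma$ is
hyperbolic of translation length $|p|+O(\delta)$, and the segment from $v$ to
$v_p$ is within $O(\delta)$ of its axis.

\emph{(b)} If $d(v_p,\gamma\bar v)\le\delta\le1$, then
$|\tr\gamma|\ll\delta e^{|p|/2}$. If $\tr\gamma=0$, the midpoint of the
segment is within $\delta/2$ of an elliptic point.

\emph{(c)} Two different lifts of a closed geodesic of length $p$, with any
orientations, satisfy $q\ge e^{-p}$.

\emph{(d)} If $f\in G$, $\hgt f(i)\le\Lambda$ and $y\le e^{-T/2}$, then the
set of $\xi\in[-1,1]$ with $\hgt f(\xi+iy)>\Lambda/20$ has measure
$O(\Lambda^{-1/2})$.
\end{lemma}

\begin{proof}
(a) After conjugating $v$ to the upward vector at $i$, we have
$\gamma=\operatorname{diag}(e^{p/2},e^{-p/2})(1+O(\delta))$. The trace is an
integer, so it is at least $2$. If it equals $2$, then $p=O(1)$ and
$\gamma-1$ is nilpotent with off-diagonal entries $O(\delta)$. So $\gamma$
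moves $v$ by $O(\delta)$, whereas a parabolic element moves $v$ by
$\gg1/\hgt v$. Hence the trace is at least $3$, and solving for the fixed
points gives the assertion.

(b) The matrix above is now multiplied by that of $z\mapsto-1/z$, which gives
the bound. An element of trace zero is a half-turn, and fixes the midpoint
between any point and its image.

(c) The lifts belong to integral quadratic forms of one discriminant
$\Delta\le e^p$, and $\Delta q$ is an integer. It is nonzero because the
lifts have no common endpoint.

(d) The reciprocal of the height is the minimum of
$F(\xi)=(a\xi+b)^2/y+a^2y$ over the primitive vectors $\pm(a,b)$ of a
unimodular lattice, all with $a^2+b^2\ge1/\Lambda$. The intervals $\{F<1\}$
are disjoint, and each $F$ exceeds $1$ somewhere in $[-1,1]$. Therefore,
inside $[-1,1]$, we have $|\{F<20/\Lambda\}|\ll\Lambda^{-1/2}|\{F<1\}|$. Now
sum over the vectors.
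\end{proof}

The geodesics from $\beta^\sigma$ to $\beta$, for $\beta\in\Theta_\alpha$,
will be called \emph{obstacles}. They are the lifts of the closed geodesic of
$\alpha$, with both orientations. For $0<c<1$, a vector $v$ tangent to $g$ is
\emph{$c$-clear} if no obstacle $h$ has $q(g,h)<c$ and $|s|,|u|<\sqrt c$ at
$v$. A segment is $c$-clear if all its vectors are. This condition is closed,
and invariant under $\Gamma$ and under reversal. Since $q<c$ implies
$|su|<c$, a complete geodesic $g$ is $c$-clear exactly when $q(g,h)\ge c$ for
every obstacle. A vector at distance $o(r)$ from a $c(x)$-clear vector is
$c(x')$-clear for each fixed $x'<x$.

The obstacles are locally finite, and the vectors that are not clear lie in a
compact set modulo $\Gamma$. Thus $c_\alpha\xi\ge c$ if and only if every
accumulation vector modulo $\Gamma$ of a ray ending at $\xi$ is $c$-clear. If
$c_\alpha\xi>c$, the vertical ray is eventually $c$-clear. If
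$c_\alpha\xi=c$, passing to a limit gives a $c$-clear geodesic $g$ with
$q(g,h)=c$ for some obstacle $h$. The next lemma is a partial converse.

\begin{lemma}\label{glue}
Let $g$ be $c$-clear, with $q(g,h)=c$ for some obstacle $h$. Suppose that
there are elliptic points $z_n^\pm\to g^\pm$, each of which is joined to a
fixed compact subset of $\mathbb H$ by a $c$-clear segment. Then
$c\in Sp_\alpha$.
\end{lemma}

\begin{proof}
Follow the segments $[z_1^-,z_1^+]$, $[z_1^+,z_2^-]$, $[z_2^-,z_2^+],\dots$,
and at each vertex apply to the rest of the path the half-turn about that
vertex. These half-turns lie in $\Gamma$. We obtain a broken geodesic whose
pieces have lengths tending to infinity and whose bending angles tend to
zero. It is therefore asymptotic to a ray, with endpoint $\xi$ say. Modulo
$\Gamma$ and reversal, an accumulation vector of this ray is tangent to $g$
or is a limit of vectors of the given clear segments. So all accumulation
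vectors are $c$-clear, and they include those of $g$. It follows that
$\xi\notin\mathbb Q\cup\Theta_\alpha$ and $c_\alpha\xi=c$.
\end{proof}

\subsection{The period of a random quadratic number}
Let $(a_j)_{j\in\mathbb Z}$ be the stationary sequence of partial quotients
under the Gauss measure. The \emph{Gauss geodesic}, from
$-[0,a_0,a_{-1},\dots]$ to $[a_1,a_2,\dots]$, has law $\vol/\log2$ on
$(-1,0)\times(1,\infty)$. The returns to the standard cross-section cut it
into \emph{arcs}, one for each pair $(a_{2j-1},a_{2j})$. We use the following
classical facts \cite{ik,se}.
\begin{itemize}
\item The length of an arc is bounded below, has an exponential tail, and has
mean $\tau=\pi^2/(3\log2)$. The $D$ pairs on either side determine the arc up
to $O(e^{-D})$.
\item Twice the logarithm of the continuant of $n$ pairs is
$n\tau+O(\sqrt n)$ in probability.
\item Given the past, no value of a digit has probability greater than $1/2$.
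\item The digits are $\psi$-mixing: if $A$ and $B$ depend on the digits
before and after a gap of length $n$, then
$\mathbb P(A\cap B)=(1+O(\kappa^n))\mathbb P(A)\mathbb P(B)$, with an absolute
$\kappa<1$.
\end{itemize}
We also use Faivre's theorem $\#\mathcal Q(L)\sim3\pi^{-2}(\log2)e^L$
\cite{fa,bo}. In particular $\ell(\alpha)=L+O(\Lambda)$ w.h.p., so in both
theorems we may replace $\ell(\alpha)$ by $L$.

\begin{lemma}\label{tv}
Let $n_0=\lfloor L/\tau-\Lambda\sqrt L\rfloor$. Any given stretch of $n_0$
consecutive pairs of digits of $\alpha$ is within $o(1)$ of the Gauss law in
total variation. W.h.p.\ the shortest even period consists of
$n_0+O(\Lambda\sqrt L)$ pairs, and of more than $n_0$.
\end{lemma}

\begin{proof}
By cyclic invariance it suffices to treat the first $n_0$ pairs. Identify a
word with the product of the matrices
$\left(\begin{smallmatrix}a_j&1\\1&0\end{smallmatrix}\right)$. Then
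$\mathcal Q(L)$ is the set of even words of trace at most $2\cosh(L/2)$,
apart from $O(Le^{L/2})$ proper powers. Fix a word $W=(w_{ij})$ of $n_0$
pairs with $w_{11}\le e^{L/2}/L$; such words have total Gauss measure
$1-o(1)$. The even words $W'$ correspond to the coprime pairs $k>j\ge1$: the
first column of $W'$ is $(k,j)$, and its upper right entry $j'\in(0,k)$
satisfies $jj'\equiv-1\pmod k$. We have
$$\tr WW'=kF(j/k,j'/k)+w_{22}/k,\qquad
F(y,y')=w_{11}+w_{12}y+w_{21}y'+w_{22}yy'.$$
By Weil's bound for Kloosterman sums the points $(j/k,j'/k)$ equidistribute
in the unit square, and the functions $F/w_{11}$ lie in a compact family.
Hence the number of permitted $W'$ is asymptotic to
$3\pi^{-2}e^L\iint F^{-2}$, uniformly in $W$. A change of variables shows
that $\iint F^{-2}/\log2$ is the Gauss probability of $W$. Dividing by
$\#\mathcal Q(L)$ gives the first assertion. W.h.p.\ the remaining word has
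$\log k\ll\Lambda\sqrt L$, which gives the second.
\end{proof}

The arcs of the closed geodesic with index $|j|\le e^T$ form the
\emph{window}.

\begin{lemma}\label{window}
W.h.p.\ the closed geodesic has height $O(L^2)$, and distinct obstacles
satisfy $q\ge e^{-O(\Lambda^2)}$. W.h.p.\ the window has height $e^{O(T)}$
and is $e^{-O(T^2)}$-separated.
\end{lemma}

\begin{proof}
Among $O(N)$ Gauss digits, w.h.p.\ none exceeds $N^2$. If a word of length
$k$ occurs twice, or occurs together with its reversal, at given positions,
then at least $(k-1)/2$ digits are determined by earlier ones. So w.h.p.\ this
does not happen when $k$ is a large multiple of $\log N$. Two lifts of height
$O(N^2)$ which stay within distance one cross the same Farey edges, except
within $O(\log N)$ of the ends, and so share their digits. Hence they stay
together for a time $O(\log^2N)$ at most. Apply this with $N=e^T$ and with
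$N=L$. In the second case, a bounded number of stretches from Lemma \ref{tv}
cover all pairs of positions.
\end{proof}

Between the indices $2e^T$ and $n_0-3e^T$, place as many \emph{blocks} of
$\lfloor\sqrt L\rfloor$ consecutive arcs as possible, with gaps of $3D$ arcs.
Their number is $m\sim\sqrt L/\tau$. The other $L^{1/2+o(1)}$ arcs of the
closed geodesic form the \emph{remainder}. Two stretches of Lemma \ref{tv},
both containing the window, cover the period with large overlaps. We couple
each with a Gauss sequence. By $\psi$-mixing we can also couple the blocks
with independent \emph{model blocks}, cut from independent Gauss geodesics
and independent of the digits of the window. W.h.p.\ each block is then
within $O(e^{-D})$ of its model.

We discard, once and for all, the event of probability $o(1)$ on which a
coupling or a conclusion above fails. An event is \emph{negligible} if what is
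left of it has probability $O_A(L^{-A})$ for every $A$. For instance, it is
negligible that some arc is longer than $\Lambda^2$. Let $\nu$ be $m$ times
the law of a model block.

\subsection{Gates}
A \emph{gate} is a set of oriented geodesics, each with a marked tangent
vector within $O(r)$ of a fixed oriented segment of length at most one, the
\emph{core}. Our gates will be defined by boundedly many algebraic
inequalities of bounded degree in the coordinates at the core. A
\emph{region} is a finite union of gates. A \emph{passage} of an arc through a
region is a $\Gamma$-translate of the arc, in either direction, containing a
marked vector. The region is \emph{vacant} if the closed geodesic has no
passage through it, that is, if it contains no obstacle.

Let $[R]$ be the set of model blocks having a passage through $R$. By the
invariance of the Liouville measure, a Gauss arc has on average
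$2\vol R/\log2$ passages. So the $\nu$-integral of the number of passages is
$(1+o(1))\|R\|$, where
$$\|R\|=6\pi^{-2}L\vol R .$$
Two passages at distance at most $d$ along a geodesic give an
$O(re^d)$-encounter between the two cores, one of them prolonged by $d+O(1)$.
We shall exclude such short returns by separation. Long returns are rare:

\begin{lemma}\label{return}
\emph{(a)} Let two gates have cores of height at most $y=o(1/r)$, and let
$d\ge1$. The $\nu$-integral of the number of pairs of passages, one through
each gate, at distance at least $d$ along the block is
$O(e^{-d}+\Lambda^5ry)$.

\emph{(b)} Given at most $L^{1/2-\epsilon}$ cores, it is negligible that more
than $\Lambda^4$ arcs of the remainder, or of any one block, come within
$O(r)$ of them modulo $\Gamma$ and reversal.
\end{lemma}

\begin{proof}
An arc comes within $O(r)$ of a core with probability $O(r^2)$. After
enlarging the constant, this event may be taken to depend only on the $D$
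pairs on either side. The same holds for the mean number of such visits.

(a) By $\psi$-mixing, arcs whose indices differ by at least $3D$ contribute
$O(mLr^4)=O(r)$. For the other pairs we may assume that the distance is at
most $\Lambda^5$. Enlarge the first gate to a box $|s|,|u|\ll r$ and fix $s$.
After time $t$ these geodesics sweep out a horocyclic arc of length
$\asymp re^t$. During $[t,t+1]$, a lift of the second core is approached
within $O(r)$ only by a subarc of length $O(r)$. By Lemma \ref{geom}(a),
boundedly many lifts are involved per length $1/y$ of the horocycle. The
average number of passages during $[t,t+1]$ is therefore
$$\ll\frac{r(1+yre^t)}{re^t}=e^{-t}+ry .$$
Sum over $t$, treat negative times in the same way, and note that the box has
$\|\cdot\|=O(1)$.

(b) Otherwise $\lceil\Lambda\rceil$ of these arcs have indices at least $3D$
apart. By $\psi$-mixing this has probability at most
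$(L^{1/2+o(1)}L^{1/2-\epsilon}r^2)^{\Lambda}$.
\end{proof}

Suppose that $R$ has $N$ gates, with cores of height at most $y$, and that no
geodesic has two distinct passages through $R$ at distance less than $d$. Then
inclusion and exclusion give
\begin{equation}\label{cap}
\nu[R]=(1+o(1))\|R\|+O\big(N^2(e^{-d}+\Lambda^5ry)\big).
\end{equation}
The probability that no model block lies in $[R]$ is
$(1-\nu[R]/m)^m\le e^{-\nu[R]}$.

\begin{lemma}\label{void}
Let $\omega$ be a $\rho$-separated segment of height at most $Y$ and length
$p\asymp\Lambda$. The probability that some $c(x)$-clear segment follows
$\omega$ within $re^{-T}$ is at most $e^{-(x-o(1))p}$.
\end{lemma}

\begin{proof}
Fix $x'<x$ and remove $2T$ from each end of $\omega$. Let $R$ consist of the
geodesics with $q<c(x')$ and centre on what remains, marked at the point
nearest the centre. Then $\|R\|=x'(p-4T)$, and \eqref{cap} applies with
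$d=T$. A model block in $[R]$ excludes the clear segment.
\end{proof}

\section{Hall's ray for almost every quadratic number}

Call $f\in G$ a \emph{frame}. Its \emph{rays} are the geodesics
$\omega_{f,\xi}(t)=f(r\xi+ie^{-t})$, and $\omega_{f,0}$ is its \emph{base
ray}. The rays with $|\xi|\le1$ are $O(r)$ apart at time $0$ and $O(1)$ apart
at time $\Lambda/2$.

Fix $0<x<1$. In the coordinates given by $f$, define the \emph{time} $t$ of a
geodesic $h$ by $r|h^+-h^-|=e^{-t}$, and mark $h$ where it descends through
$\operatorname{Im}z=e^{-t}$. For an interval $I$ of length $O(e^{-t_2})$, let
$R_f(I;t_1,t_2)$ be the set of $h$ with time in $[t_1,t_2)$ and
$$2\dist(h^+,rI)<c(x)|h^+-h^-| .$$
This is a region with cores along a ray, and \eqref{coord} gives
\begin{equation}\label{weight}
\|R_f(I;t_1,t_2)\|=x(t_2-t_1)+O(1).
\end{equation}
If a geodesic of time $t$ lies in the regions of both $I$ and $I'$, then
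\begin{equation}\label{tree}
\dist(I,I')\le e^{-t}.
\end{equation}
Until Subsection \ref{upper} we fix $x<1/2$ and write $x=1/2-2\epsilon$.

\subsection{Many trials}
A \emph{system} consists of an ordered set of at most $e^T$ indices and, for
each index $i$, a possibly empty region $A_i$ and a probability measure
$\sigma_i$ on a finite family of regions $B$. Let $R_i$ be the union of this
family, and let $A=\bigcup A_i$. We impose three conditions.
\begin{enumerate}
\item[(i)] There are at most $L^{1/2-\epsilon}$ gates. A geodesic segment of
length one passes through at most one $R_i$, and the indices $i$ for which it
passes through $A_i$ form an interval.
\item[(ii)] $\nu([A]\cap\bigcup_i[R_i])=O(1)$, and
$\nu([B]\cap\bigcup_{j\ne i}[R_j])=o(1)$ uniformly for $B$ in the $i$th
family.
\item[(iii)] $\iint\exp\nu([B]\cap[B'])\,d\sigma_i(B)\,d\sigma_i(B')=O(1)$,
and $\nu[B]\le w$ for all $B$.
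\end{enumerate}
A \emph{perturbation} is obtained by moving each gate by at most $L^{-30}$ in
the coordinates at its core, while preserving (i).

\begin{lemma}\label{trials}
Outside a negligible event, every perturbation of a given system has the
following property. If at least $e^{\epsilon T}$ of the $A_i$ are vacant, then
for one of these $i$ the vacant regions $B$ have $\sigma_i$-measure at least
$e^{-w}/4$.

This also holds for a system depending on the pairs of digits of index
$|j|\le e^T/2$, if passages of the window are disregarded.
\end{lemma}

\begin{proof}
Call a model block \emph{exceptional} if one of the following holds: it lies
in $[A]\cap\bigcup[R_i]$; it visits a core along a geodesic within $2L^{-30}$
of the boundary of the gate; an end arc comes within $O(r)$ of a core; more
than $\Lambda^4$ arcs do so; some arc is longer than $\Lambda^2$. The
exceptional blocks have $\nu$-measure $O(1)$, so it is negligible that more
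than $\Lambda^2$ occur. Call the other blocks \emph{ordinary}. An ordinary
model block passes through a gate exactly when the true block passes through
the perturbed gate. By Lemma \ref{return}(b), all other passages lie on
$\Lambda^{O(1)}$ unit segments, which we call \emph{stray}.

We may replace the model blocks by a Poisson process of intensity $\nu$,
because that process has exactly $m$ points with probability $\gg m^{-1/2}$.
Condition on the ordinary blocks in $[A]$, and let $I_0$ be the set of $i$ for
which none of them passes through $A_i$. By (i), the true set of vacant
indices is $I_0$ with $\Lambda^{O(1)}$ intervals removed. There are
$\exp(\Lambda^{O(1)})$ such sets. Fix one, $I_1$, with
$|I_1|\ge e^{\epsilon T}$. The ordinary blocks in $\bigcup[R_i]$ are
independent of the conditioning.

First reveal those which lie in two different $[R_i]$. To each attach the
weight $\sum_{i\in I_1}\sigma_i\{B:\text{the block lies in }[B]\}$. Each
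weight is $\Lambda^{O(1)}$ by (i), and their sum has mean $o(|I_1|)$ by (ii).
By Chernoff's bound the sum is at most $|I_1|/4$, except with probability
$\exp(-|I_1|/\Lambda^{O(1)})$. Then, for at least half of the $i\in I_1$, the
family $\mathcal F_i$ of regions not yet passed has measure at least $1/2$.

Let $\nu_i$ be the restriction of $\nu$ to the ordinary blocks which pass
through $R_i$ only. The variables
$$Z_i=\int_{\mathcal F_i}\mathbf 1\{\text{no such block lies in }[B]\}\,
e^{\nu_i[B]}\,d\sigma_i(B)$$
are independent, with $\mathbb EZ_i\ge1/2$ and, by (iii),
$\mathbb EZ_i^2=O(1)$. So $Z_i\ge1/4$ with probability $\gg1$. This happens
for $\gg|I_1|$ indices, except with probability exponentially small in
$|I_1|$. The stray segments spoil only $\Lambda^{O(1)}$ of these indices, and
any other one is as required. The failure probabilities remain negligible
after summing over $I_1$.

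For the last assertion, condition on the digits in question. The model blocks
are unaffected, and Lemma \ref{return}(b) persists outside the window by
$\psi$-mixing.
\end{proof}

\subsection{Pairs of rays}
A \emph{state} is a triple $(f_1,f_2,\chi)$, where $f_1,f_2$ are frames and
$\chi$ is a real M\"obius map with $\chi(0)=0$ and $-1\le\chi'\le-1/4$ on
$[0,1]$. Put $\chi_1(\xi)=\xi$, $\chi_2=\chi$, and
$$\omega_{k,\xi}=\omega_{f_k,\chi_k(\xi)}\quad(0\le\xi\le1),\qquad
R(I;t_1,t_2)=\bigcup_{k=1,2}R_{f_k}(\chi_kI;t_1,t_2).$$
The \emph{children} of the state are the intervals
$I=[a,a+e^{-T}]\subset[0,1]$ with $a\in10e^{-T}\mathbb Z$. A child is again a
state, with frames $z\mapsto f_k(r\chi_k(a)+e^{-T}z)$ and map
$\xi\mapsto e^T(\chi(a+e^{-T}\xi)-\chi(a))$. Its rays are the rays with
parameter in $I$, with time shifted by $T$. It \emph{survives} if $R(I;0,T)$
is vacant.

We first steer the rays away from the cusp, from themselves and from each
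other. Let $t_*=(\Lambda+T)/2$. For $1\le\kappa\le4$, a child is
\emph{$\kappa$-admissible} if
\begin{itemize}
\item both rays $\omega_{k,a}$ have height at most $\Lambda/\kappa$ at the
times $t_*$ and $\Lambda/2+T$;
\item their vectors at time $t_*$ have no nontrivial
$\kappa e^{-T/4}$-encounter with their vectors at times in
$[-10\Lambda,t_*]$.
\end{itemize}
\emph{Admissible} means $1$-admissible. For $\kappa\ge2$, moving a state by
$O(L^{-90})$ turns $\kappa$-admissible children into $(\kappa-1)$-admissible
ones. A state is \emph{low} if its base rays have height at most $\Lambda$ at
time $\Lambda/2$. Admissible children are low.

\begin{lemma}\label{adm}
A low state has at least $e^T/20$ children which are $4$-admissible.
\end{lemma}

\begin{proof}
By Lemma \ref{geom}(d), the height condition excludes $o(e^T)$ children. Cut
$[0,1]$ into intervals $U$ of length about $e^{-T/2}$. On each $U$ the rays
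vary by $O(1)$ up to time $t_*$. If their height at $t_*$ is $O(\Lambda)$,
only $O(\Lambda^2)$ elements $\gamma$ can produce an encounter of
$\omega_{k,\xi}(t_*)$ with some $\omega_{l,\xi}(t')$, for $\xi\in U$ and
$-10\Lambda\le t'\le t_*$. Fix $k,l,\gamma$ and put
$\Psi=f_k^{-1}\gamma f_l$.

A reverse encounter puts $r\chi_k(\xi)$ within $O(re^{-T/4}|U|)$ of
$\Psi(\infty)$. A direct one gives
$$|\Psi(r\chi_l(\xi))-r\chi_k(\xi)|\ll re^{-T/4}|U| .$$
If $k\ne l$, the two terms move in opposite directions, since $\Psi'>0$ and
$\chi'<0$. If $k=l$, Lemma \ref{geom}(a) gives $t_*-t'>1$, so that
$\Psi'=(1+o(1))e^{t'-t_*}<1/2$ at the point concerned. In both cases the
difference has derivative $\gg r$ in absolute value. So in every case $\xi$
lies in $O(1)$ intervals of length $O(e^{-T/4}|U|)$. The proportion of
children excluded is $O(\Lambda^2e^{-T/4})$.
\end{proof}

Starting from a low state, choose at each step a $4$-admissible child
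uniformly at random. We call the resulting law on a given generation of
descendants the \emph{branching measure}. Down to the scale of that
generation it gives mass $O(20^{t/T}e^{-t})$ to an interval of length
$e^{-t}$. Since $2x<1$,
\begin{equation}\label{energy}
\sum_{t\ge0}20^{t/T}e^{-t}e^{(2x+o(1))t}=O(1).
\end{equation}

A state is \emph{regular} if it is low and its base rays have height at most
$L^{1/10}$ at time $0$ and are $\rho$-separated on $[-10T,10T]$. It is
\emph{mature} if it is reached from some state by at least $10\Lambda/T$
admissible steps.

\begin{lemma}\label{sep}
After at least $22$ admissible steps, the base rays are $\rho$-separated on
$[-10T,10T]$. Each ray of a mature state is $e^{-2T}$-separated and has
height $e^{O(T)}$ on $[-5\Lambda,\Lambda/2-T]$.
\end{lemma}

\begin{proof}
The $j$th step back tested the time $t_*-jT$. Up to that time the present
rays are within $O(e^{-T/2})$ of the tested ones. Given a nontrivial
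encounter, flow the later of its two vectors forward to a tested time, moving
the other along with it. For the first assertion take $j=22$, and for the
second take the next tested time. The result is an $O(e^{-T})$-encounter,
contrary to admissibility. The height bound holds because the height was
tested at intervals of at most $T$.
\end{proof}

\subsection{Continuing, starting and returning}
A state is \emph{good} if at least $e^{\epsilon T}$ of its $3$-admissible
children survive.

\begin{lemma}\label{step}
W.h.p.\ every regular good state has an admissible surviving child which is
good.
\end{lemma}

\begin{proof}
Modulo $\Gamma\times\Gamma$, the regular states have an $L^{-100}$-dense
subset of size $L^{O(1)}$. Fix a state in this subset. As indices take its
$2$-admissible children $I$, with $A_I=R(I;0,T)$. As regions $B$ take
$R(I';T,2T)$, where $I'$ is a uniform $4$-admissible child of $I$.

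There are $O(Te^{2T})$ gates. By regularity, two passages at distance less
than $5T$ coincide. By Lemma \ref{return}(a), all the longer returns together
contribute $o(1)$. Thus (i) and (ii) follow from \eqref{tree}. If two children
of $I$ are at distance $e^{-T-t}$, then \eqref{weight} and \eqref{tree} give
$\nu([B]\cap[B'])\le(2x+o(1))t+O(1)$; for $B=B'$ this holds with $t=T$. So
(iii) follows from \eqref{energy}, with $w=(2x+o(1))T$.

Apply Lemma \ref{trials} to all these systems. An arbitrary regular state
defines a perturbation of one of them. If it is good, we obtain an admissible
surviving child with at least $e^{T-w}/80\ge e^{\epsilon T}$ surviving
$3$-admissible children.
\end{proof}

We next define the initial states. Let $0<c\le c(x)$ and $\mu=2/c-1$. Given a
vector $v$ on an obstacle $h_0$, use coordinates in which $h_0$ runs from
$\infty$ to $0$ and $v$ is based at $i$. Let $\Sigma(v,c)$ be the state
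$$f_1(z)=z+r,\qquad f_2(z)=-\frac{\mu r^2}{z+r},\qquad
\chi(\xi)=-\frac{\xi}{1+\xi}.$$
Its rays end at $r(1+\xi)$ and $-\mu r(1+\xi)$. The geodesic $g_\xi$ from the
second point to the first crosses $h_0$, and
\begin{equation}\label{exact}
q(g_\xi,h_0)=c\qquad\text{for every }\xi\in[0,1].
\end{equation}
The two rays start within $O(r)$ of $h_0$, at distance $\log(\mu r^2)+o(1)$
from each other, and point in opposite directions. For a fixed constant $K$,
let $Q_k$ be the gate $|s|,|u|\le Kr$ at $\omega_{k,0}(0)$.

\begin{lemma}\label{start}
W.h.p., for every $c\in[e^{-\Lambda^3},c(x)]$ there is a vector $v$ in the
window with the following properties. The gates $Q_1,Q_2$ contain no obstacle
other than $h_0$ and its reverse, and a chain of at least $22$ admissible
surviving steps leads from $\Sigma(v,c)$ to a good state.
\end{lemma}

\begin{proof}
Let $\log\mu$ run over a grid of mesh $L^{-100}$. W.h.p.\ only a proportion
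$o(1)$ of the window lies above height $\sqrt\Lambda$. So for each grid value
we can choose $\lceil e^{\epsilon T}\rceil$ vectors $v$ on the arcs
$|j|\le e^T/3$, at least $\Lambda^4$ apart, whose states are low. Up to
$O(e^{-D})$, these states can be chosen as functions of the pairs
$|j|\le e^T/2$.

Take them as indices, with $A_i=\emptyset$. Let $J=\lceil22/\epsilon\rceil$.
For a chain $I_1\supset\dots\supset I_J$ drawn from the branching measure, put
$$B=Q_1\cup Q_2\cup\bigcup_{j\le J}R(I_j;(j-1)T,jT).$$
There are $e^{O(T)}$ gates, with cores within $re^{O(T)}$ of $h_0$. By Lemma
\ref{window}, the only passages of the window are those of $h_0$ through $Q_1$
and $Q_2$. By the same lemma, two passages at distance less than $\Lambda/10$
come from a single unoriented geodesic of $\mathbb H$, and so belong to the
same index. The longer returns contribute $o(1)$ in total. This gives (i) and
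(ii).

A geodesic which belongs to a gate of the first frame, and in reverse to a
gate of the second, has $|s|,|u|\ll r$ at $v$. Such geodesics contribute
$O(1)$ to $\nu([B]\cap[B'])$. So (iii) follows as before, with
$w=(2x+o(1))JT$.

For every $c$, Lemma \ref{trials} now gives a vector $v$ with at least
$\frac14e^{-w}(e^T/20)^J\ge e^{3\epsilon JT}$ surviving $3$-admissible chains
of length $J$, and with $Q_1,Q_2$ as required. If no state of generation at
least $22$ on these chains were good, there would be at most
$e^{22T+\epsilon JT}\le e^{2\epsilon JT}$ of them.
\end{proof}

The last application of Lemma \ref{trials} supplies the elliptic points for
Lemma \ref{glue}.

\begin{lemma}\label{exit}
W.h.p., for every mature good state and $k=1,2$, there is $\xi\in[0,1]$ such
that $\omega_{k,\xi}$ passes through an elliptic point at a time
$t_\omega\ge\Lambda/2$ and $R_{f_k}(\{\chi_k(\xi)\};0,t_\omega+T)$ is vacant.
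\end{lemma}

\begin{proof}
We take $k=1$; the other case is the same. As before, it suffices to construct
a system for each state in an $L^{-100}$-dense set of mature states. Nearby
states will use the same elliptic points.

The indices are the $2$-admissible children $I$, with $A_I=R_{f_1}(I;0,T)$.
Let $t_0=T\lfloor x\Lambda/T\rfloor$, and give the descendants of $I$ of
length $e^{-t_0}$ the branching measure. Above the middle third of each
descendant choose an elliptic point, at a time $\Lambda/2+t_0+O(T)$. This is
possible by Lemma \ref{geom}(d), since a point of height at most $\Lambda$ is
within $\log\Lambda+O(1)$ of an elliptic point. Call the rays
$\omega=\omega_{1,\xi}$ through these points \emph{paths}, and put
$$B_\omega=R_{f_1}(\{\xi\};T,t_\omega+T).$$
There are $L^{x+o(1)}$ gates. By Lemma \ref{sep}, a path is
$e^{-2T}$-separated and has height $e^{O(T)}$ on $[-4\Lambda,t_\omega-O(T)]$.
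The half-turn $\iota_\omega\in\Gamma$ about its elliptic point maps
$\omega(t)$ to $\omega(2t_\omega-t)$.

Fix a path $\omega$. We estimate the pairs of distinct passages through
$B_\omega$ and $B_{\tilde\omega}$, summed over all $\tilde\omega\ne\omega$.
Let $d$ be their distance and $d_0=(1/2-\epsilon)\Lambda$. By Lemma
\ref{return}(a), the pairs with $d\ge d_0$ contribute
$L^{x+o(1)}e^{-d_0}=L^{-\epsilon+o(1)}$. If $d<d_0$, then $\omega$ and a
translate $\gamma\tilde\omega$ stay within $e^{-3T}$ of each other, up to
reversal, during an interval $V$ of $\tilde\omega$-time of length
$p=\Lambda-d-O(T)>\Lambda/2$. There are two cases.

\emph{Case 1: $V$ extends beyond $[\Lambda/2,\Lambda/2+2t_0]$ by a large
multiple of $T$.} After applying $\iota_{\tilde\omega}$ if necessary, $V$
contains a stretch of times below $\Lambda/2-4T$ whose length is a large
multiple of $T$. There $\tilde\omega$ is within $O(e^{-4T})$ of $\omega$.
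After applying $\iota_\omega$ if necessary, some time of this stretch is
matched with a time in the separated part of $\omega$. The resulting encounter
of $\omega$ with itself must be trivial. So a single oriented geodesic comes
within $O(r)$ of vectors $\omega(t_1)$ and $\tilde\omega(t_2)$, where
$|t_1-t_2|\le d+O(1)$ and each $t_j$ is the time of the passage or its mirror
image. The parameters of the two paths differ by $\gg e^{-t_0}$, so
$\min(t_1,t_2)\le t_0+O(1)$. Hence $\max(t_1,t_2)\le t_0+d_0+O(1)$. But a
mirror image of a passage time is at least $\Lambda/2+t_0-O(T)$. So neither
half-turn was applied, $\gamma=1$, and the passages coincide.

\emph{Case 2: $V$ lies within $O(T)$ of $[\Lambda/2,\Lambda/2+2t_0]$.} Then
$p\le2t_0+O(T)$, so $d\gg\Lambda$. By symmetry, $\tilde\omega$ follows a lift
of a piece of $\omega$ during some interval
$[t,t+p/2-O(T)]\subset[\Lambda/2,\Lambda/2+t_0]$. Up to bounded errors there
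are $\Lambda^{O(1)}$ choices of the interval and of the piece. At time $t$ all
paths lie in $O(e^{t-\Lambda/2})$ unit balls, each near $e^{O(T)}$ lifts of
the beginning of the piece. Each lift confines the endpoint of $\tilde\omega$
to an interval of length $e^{-t-p/2+O(T)}$, and these endpoints are
$\gg re^{-t_0}$ apart. So there are at most $L^{o(1)}e^{t_0-p/2}$ such paths.
By Lemma \ref{return}(a) their contribution is at most
$$L^{o(1)}e^{t_0-p/2}e^{p-\Lambda}\le L^{2x-1+o(1)}.$$

Thus the pairs of distinct passages contribute $L^{-\epsilon+o(1)}$ for each
$\omega$. The same bound holds with a gate of $A$ in place of
$B_{\tilde\omega}$, but (ii) requires more there. Such a gate has its core
within $O(re^T)$ of $\omega$, at a time at most $T$. A short return is
therefore in Case 1, and is impossible because $A$ and $B_\omega$ involve
disjoint ranges of time. Since $A$ has only $e^{O(T)}$ gates, the long returns
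between $A$ and all the paths together contribute $L^{-\epsilon+o(1)}$. Two
passages through $A$ at bounded distance coincide, by Lemma \ref{sep}.
Together with \eqref{tree}, this proves (i) and (ii).

The off-diagonal part of (iii) is bounded by \eqref{weight}, \eqref{tree} and
\eqref{energy}. The diagonal part is at most
$$L^{o(1)}e^{-t_0}e^{x(t_0+\Lambda/2)}=L^{x(x-1/2)+o(1)}\le1 .$$
Lemma \ref{trials} gives an index $I$ and a path from it with both $A_I$ and
$B_\omega$ vacant.
\end{proof}

\subsection{Proof of the inclusion in Theorem \ref{main1}}
Fix $x'<x$. We show that w.h.p.\ every $c\in(0,c(x')]$ belongs to
$Sp_\alpha$. This suffices, because the spectrum is closed.

We use the following observation twice. Suppose $q(g_\xi,h)<c$. At the point
where $g_\xi$ crosses $h_0$, one of the coordinates of $h$ is less than
$\sqrt c$ in absolute value. In both frames this point has imaginary part
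$\asymp r/\sqrt c$. Hence, reversing $h$ and $g=g_\xi$ if necessary, in one of
the two frames we have
\begin{equation}\label{side}
|h^+|,|g^+|\ll r,\qquad |g^-|\asymp r/c,\qquad
q(g,h)=\frac{2|h^+-g^+|}{|h^+-h^-|}\cdot\frac{|h^--g^-|}{|g^+-g^-|}.
\end{equation}

\emph{The range $c\ge e^{-\Lambda^3}$.} Begin with the chain of Lemma
\ref{start}. Along any admissible continuation the heights are $e^{O(T)}$: up
to time $\Lambda/2$ the rays follow the window, and afterwards the heights are
tested. By Lemma \ref{sep}, all states from generation $22$ on are regular. So
Lemma \ref{step} continues the chain for ever through good states. Let $\xi$
be the intersection of its intervals. The regions of both rays
$\omega_{k,\xi}$ are vacant at all nonnegative times.

Suppose that an obstacle has $q(g_\xi,h)<c$, and use the frame $f_k$ of
\eqref{side}. Let $\eta$ be a small constant. If $|h^+-h^-|\le\eta/r$, the
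last factor in \eqref{side} is $1+O(\eta)$. As $x'<x$, the obstacle then lies
in a vacant region, which is absurd. If $|h^+-h^-|>\eta/r$, then $h\in Q_k$,
provided $K$ was chosen large in terms of $\eta$. So $h$ is $h_0$, contrary to
\eqref{exact}. Hence $g_\xi$ is $c$-clear.

Lemma \ref{exit}, applied to the late states of the chain, gives elliptic
points tending to both endpoints of $g_\xi$. They lie on rays $\omega$ of the
initial state whose regions are vacant at all times in $[0,t_\omega+T)$. If
$\omega(t)$ were not $c$-clear for some $1\le t\le t_\omega$, the obstacle
responsible would have time at most $t+O(1)$. By vacancy its time would be
negative, so it would lie in $Q_k$ and be $h_0$. But $h_0$ has $|u|>\sqrt c$
at $\omega(t)$. So Lemma \ref{glue} applies, and $c\in Sp_\alpha$.

\emph{The range $c<e^{-\Lambda^3}$.} Take any state $\Sigma(v,c)$. By Lemma
\ref{window}, $O(L^3)$ obstacles meet any ball of bounded radius. We construct
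nested intervals $I_j$ of length $L^{-4j}$, with $I_0=[0,1]$. In the frame
$f_k$, consider the obstacles with $|h^+-h^-|\ge rL^{-4j}$ and with $h^+$
within $rL^{-4j}$ of $r\chi_kI_j$. They all meet one ball of bounded radius.
So there are at least two disjoint choices of $I_{j+1}$ for which
$r\chi_kI_{j+1}$ is at distance at least $rL^{-4j-4}$ from all these $h^+$,
for both $k$. We obtain uncountably many $\xi$ such that, in both frames,
every obstacle satisfies
\begin{equation}\label{dioph}
|h^+-r\chi_k(\xi)|\ge L^{-8}\min(r,|h^+-h^-|).
\end{equation}
Choose one for which neither ray ends at a cusp.

Suppose $q(g_\xi,h)<c$. If $|h^+-h^-|\le c^{-1/2}$, then \eqref{side} and
\eqref{dioph} give $q(g_\xi,h)\gg L^{-9}\sqrt c$, which is absurd. Otherwise
$q(h_0,h)\ll\sqrt c$, so $h$ is $h_0$ by Lemma \ref{window}, contrary to
\eqref{exact}. Thus $g_\xi$ is $c$-clear.

Each ray comes within bounded distance of elliptic points $z_n$ tending to its
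endpoint. Consider the downward vector above $z_n$ with imaginary part
$y\in[\operatorname{Im}z_n,L^{-9}]$. If it were not $c$-clear, some obstacle
would have $|h^+-r\chi_k(\xi)|\ll y$ and $|h^+-h^-|\gg y/\sqrt c$, contrary to
\eqref{dioph}. Lemma \ref{glue} again gives $c\in Sp_\alpha$. \qed

\subsection{The end of the ray}\label{upper}
Now fix $1/2<x<1$ and $1-x<\theta<1/2$.

\begin{lemma}\label{cover}
W.h.p.\ the following holds for every frame $f$ and every
$0\le t\le\Lambda/2$. The set of $\xi\in[0,1]$ for which $\omega_{f,\xi}$ is
$c(x)$-clear and has height at most $Y$ on $[0,t]$ is covered by
$L^{o(1)}e^{\theta t}$ intervals of length $e^{-t}$.
\end{lemma}

\begin{proof}
Call a frame \emph{generic} if its base ray has height at most $2Y$ at time
$0$ and is $\rho$-separated on $[-10T,10T]$. Fix a generic frame, a number
$x'\in(1-\theta,x)$ and a large constant $K$. Form the regions
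$R_f(\{je^{-T}\};0,T-K)$, $0\le j<e^T$, with $x'$ in place of $x$. Let $Z$ be
the number of them through which no model block passes. If a model block does
pass, then no ray with parameter in $[je^{-T},(j+1)e^{-T}]$ is $c(x)$-clear on
$[0,T]$, even after moving $f$ by $L^{-100}$.

Consider a $k$-tuple of points $je^{-T}$. Let $e^{t_i-T}$ be the distance from
the $i$th point to the earlier ones, with $t_1=T$, and with $t_i=0$ for a
repetition. By \eqref{tree}, the parts of the $k$ regions with times greater
than $T-t_i$ are disjoint. By \eqref{cap} with $d=5T$, the probability that no
model block passes through them is at most
$\exp(-(x'-o(1))\sum t_i+O(k))$. There are $O(ke^n)$ choices of the $i$th
point with $t_i\le n$. Hence
$$\mathbb EZ^k\le\big(O(k)\,e^{(1-x'+o(1))T}\big)^k .$$
Taking $k=\lceil\Lambda\rceil$ shows that $Z>e^{\theta T}$ is negligible.
Using a net of frames, we conclude that w.h.p., in every generic frame, at
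most $e^{\theta T}$ of the $e^T$ subintervals contain a clear ray.

Now subdivide $[0,1]$ repeatedly into $e^T$ equal parts, and attach rescaled
frames to the intervals as for children. Given $\xi$ in our set, consider the
last generation $j\le t/T$ at which its interval is not generic, if there is
one. By Lemma \ref{geom}(a) and (b), the base ray of that interval comes
within $O(\rho)$, at a time $jT+O(T)$, of an elliptic point or of a vector on
an axis of translation length $O(T)$. This point or axis is within $O(T)$ of
$\omega_{f,0}(jT)$, because $jT\le\Lambda/2$. There are $e^{O(T)}$ such points
and axes, and each accounts for $e^{O(T)}$ intervals of generation $j$. From
generation $j+1$ on, the number of intervals grows by a factor at most
$e^{\theta T}$ at each step. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the measure bound in Theorem \ref{main1}]
Fix $x''\in(x,1)$. Each $c\in Sp_\alpha\cap[c(x''),c(2)]$ equals
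$2|su|/|1-su|$, where $|s|,|u|\ll r$ are the coordinates of a $c$-clear
geodesic at one of $O(L)$ fixed vectors on the closed geodesic. The geodesic
with coordinates $(0,u)$ is $c(x)$-clear from time $T$ on, and likewise for
$(s,0)$ in reverse. Also $Lc$ is a Lipschitz function of $(s/r,u/r)$. So it
suffices to bound the Lipschitz images of $O(L)$ products $E\times E'$. Here
each factor is the set of $\xi\in[0,1]$ whose ray is $c(x)$-clear from time
$T$ on, in some frame of height $O(L^2)$.

An \emph{excursion} of a ray is a visit to one of the horoballs $\hgt\ge1$. If
it reaches height $e^H$, it consists of an ascent and a descent, each of
length $H+O(1)$; we allow $H=\infty$. Call it \emph{deep} if $e^H\ge Y$, and
\emph{very deep} if $H>0.9\Lambda$.

W.h.p.\ two very deep excursions of a clear ray are at least $0.02\Lambda$
apart. Indeed, otherwise we may put the horoballs at $\infty$ and at a
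rational number in $[0,1]$ with denominator at most $L^{0.01}$. Between the
heights $L^{0.3}$ and $L^{0.1}$ the ray is then within $O(L^{-0.6})$ of the
vertical line over this rational, and this part of the line is
$\rho$-separated. By Lemma \ref{void}, the probability is at most
$L^{0.02-0.2x+o(1)}$.

Let $C$ be a large constant. Divide $E$ into $\Lambda^{O(1)}$ classes by
recording the integer parts of the times in $[0,C\Lambda]$ at which deep
excursions begin, cross the height $Y$, culminate and end. Fix a class and a
ray in it. For $t\ge\Lambda/2$ put
$$\vartheta(t)=\begin{cases}
0&\text{if $t$ is in the ascent of a deep excursion},\\
\theta&\text{otherwise, if the height at time $t-\Lambda/2$ is at most $Y$},\\
1&\text{in the remaining case},
\end{cases}$$
and let $W(t)=\int_{\Lambda/2}^t(\vartheta-\frac12)$. Let $N(t)$ be the number
of intervals of length $e^{\Lambda/2-t}$ needed to cover the class. We claim
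that
\begin{equation}\label{count}
N(t)\le L^{o(1)}e^{W(t)}e^{(t-\Lambda/2)/2}\qquad(\Lambda/2\le t\le C\Lambda).
\end{equation}
To see this, split the range into $O(1)$ pieces of length at most $\Lambda/2$
on which $\vartheta$ is constant, and refine the cover piece by piece. The
growth rate $1$ is trivial, and the rate $\theta$ is Lemma \ref{cover}. For
the rate $0$, note that the rays of one interval are $O(1)$ apart at the start
of the piece, so they ascend into boundedly many horoballs. Those still
ascending at time $t$ end within $O(e^{-t})$ of the corresponding cusps. This
proves \eqref{count}.

We now follow $W$, ignoring errors $o(\Lambda)$; recall that
$\log Y\sim\Lambda/2$. The value $\vartheta=1$ occurs only during descents of
deep excursions. So between deep excursions $W$ decreases at the rate
$1/2-\theta$. During a deep excursion it falls by $H/2$ and then rises by at
most $H/2$. If the excursion is not very deep, then $\vartheta=\theta$ during
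the first $0.1\Lambda$ of the descent, and the net loss is at least
$0.05\Lambda$. An excursion in progress at time $\Lambda/2$ adds at most
$1.25\Lambda$, since the height at that time is $O(L^{5/2})$. Therefore
$W\le2\Lambda$ throughout.

Moreover $W(t)\le-4\Lambda$ for some $t\le C\Lambda$, if $C$ is large enough.
Indeed, any two consecutive deep excursions, with the gap between them, lose
$\gg\Lambda$. So as long as $W>-4\Lambda$, the number of deep excursions is
bounded, each lasts $O(\Lambda)$, and the time between them is $O(\Lambda)$,
with constants independent of $C$.

Given a class of $E$ and a class of $E'$, use such a time $t$ for the first.
By \eqref{count}, the image of their product has measure
$$\ll N(t)N'(t)e^{\Lambda/2-t}\le L^{-2+o(1)}.$$
Summing, w.h.p.\ $Sp_\alpha/c(1)$ meets $[x'',2]$ in a set of measure at most
$L^{-1+o(1)}$. Above $2$ it is finite by Theorem \ref{main2}. Since $x''$ can
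be taken arbitrarily close to $1/2$, the proof is complete.
\end{proof}

\section{Hurwitz constant of almost every quadratic number}

Fix $x>1$ and $0<\epsilon<\min(1,x-1)/100$. In this section clear means
$c(x)$-clear. A closed geodesic is \emph{short} if its length is at most
$3\epsilon\Lambda$. The \emph{special sets} are the horoballs $\hgt\ge Y$ and
the closed discs of radius $\rho$ about the elliptic points. They are convex
and disjoint. A segment is \emph{free} if its interior is $\rho$-separated and
avoids the special sets.

\begin{lemma}\label{free}
There is a constant $C$ such that w.h.p.\ no clear free segment, from $v$ to
$v_p$ with $p\ge\epsilon\Lambda$, has any of the following properties:
\begin{enumerate}
\item $p\ge C\Lambda$;
\item $v$ and $v_p$ have a nontrivial $\rho$-encounter;
\item the endpoints lie on two different special sets.
\end{enumerate}
\end{lemma}

\begin{proof}
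Fix the integer part of $p\ll\Lambda$. Divide the free segments in question
into classes, so that modulo $\Gamma$ the segments of a class follow one
another within $re^{-T}$, apart from bounded pieces at the ends. By Lemma
\ref{void}, a class contains a clear segment with probability at most
$e^{-(x-o(1))p}$. All free segments fall into $L^{O(1)}e^p$ classes, with an
absolute exponent. This settles (1). For (2) and (3) it is enough to find
$L^{o(1)}e^p$ classes. Since $\rho/(re^{-T})=L^{o(1)}$, we may work with
precision $O(\rho)$.

If the encounter in (2) is direct, the segment follows a closed geodesic of
length $p+O(1)$ within $O(\rho)$, by Lemma \ref{geom}(a). There are $O(e^p)$
such geodesics, and $O(p)$ starting points on each.

Suppose that the encounter $\gamma$ is reverse, and put $v$ over the standard
fundamental domain. By Lemma \ref{geom}(b) and freeness,
$0<|\tr\gamma|\ll\rho e^{p/2}$. The diagonal entries and the lower left entry
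of $\gamma$ are $O(e^{p/2})$. By the divisor bound there are
$L^{o(1)}\rho e^p$ such matrices with nonzero off-diagonal entries. The lower
triangular ones number $O(e^{p/2})=O(\rho e^p)$. A translation cannot occur.
Indeed, the horizontal components of the directions of $v$ and $v_p$ have the
same sign, so both would be $O(\rho)$, and the segment would climb to height
$\gg1/\rho>Y$. Now prolong the segment by the same bounded length at both
ends, so that it starts at a point $z$ on one of $O(\Lambda)$ fixed circles of
bounded radius. It then ends within $O(\rho)$ of $\gamma z$. There are
$O(\Lambda/\rho)$ choices of $z$, giving $L^{o(1)}e^p$ classes.

In (3), suppose that $k\in\{0,1,2\}$ of the two sets are horoballs. Modulo
$\Gamma$ there are $O(e^pY^{-k})$ pairs of such sets at distance at most
$p+1$. The part of the boundary of a horoball which is visible from the other
set has bounded length. So there are $O(e^p(\rho Y)^{-k})=L^{o(1)}e^p$ classes.
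\end{proof}

\begin{lemma}\label{trap}
W.h.p.\ every clear ray with irrational endpoint is asymptotic to a lift of a
short closed geodesic.
\end{lemma}

\begin{proof}
We first show that some vector of the ray is within $O(\rho)$ of a vector on a
short closed geodesic. The ray leaves every special set that it enters. So it
has a piece which avoids the special sets in its interior, and which either is
infinite or joins two of them.

Suppose that this piece is not free; by Lemma \ref{free}(1) this is the case
if it is infinite. Take a shortest subsegment whose end vectors have a
nontrivial $\rho$-encounter, inside a compact part of the interior that
contains one. It is free, so its length is less than $\epsilon\Lambda$ by
Lemma \ref{free}(2). By Lemma \ref{geom}(b) a reverse encounter would have
trace zero and would put the midpoint in a special set. So the encounter is
direct, and Lemma \ref{geom}(a) gives the short geodesic.

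If the piece is free, its length is less than $\epsilon\Lambda$ by Lemma
\ref{free}(3). The special horoballs are at distance at least $\log Y-1$ from
the other special sets, so the piece joins two discs. The product of the
half-turns about their centres has a short axis, within $O(\rho)$ of the
piece.

It remains to show that the ray cannot leave the axis. Let $(s,u)$ be the
coordinates of the ray along the axis, and suppose $u\ne0$. At some later time
$|u|=\rho e^T$ and $|s|\ll\rho$. Consider the segment of length $\Lambda/10$
starting then. It stays within $L^{-1/3}$ of the axis, and so below the height
$Y$. By Lemma \ref{geom}(c), any $\rho$-encounter of this segment stabilizes
the axis. A translation along the axis preserves the coordinates, while $|u|$
changes by $\gg\rho e^T$ over one period. A half-turn exchanges $|u|$ and
$|s|$, which also differ by $\gg\rho e^T$. So the segment is
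$\rho$-separated.

Such a segment is determined by the short geodesic, the starting position on
it, the sign of $u$ and the value of $s$. Hence there are at most
$L^{3\epsilon+1/10+o(1)}$ classes of them. By Lemma \ref{void}, the
probability that one of them is clear is at most
$L^{3\epsilon-(x-1)/10+o(1)}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion follows from Lemma \ref{trap}.

Let $P$ be short, and let $g$ be an oriented lift. The stabilizer in $\Gamma$
of the underlying line has a fundamental segment of length $\lambda_P$. For
fixed $y>0$, let $R_P(y)$ consist of the geodesics $h$ with $q(g,h)<c(y)$ and
centre in the interior of this segment. Then $\|R_P(y)\|=y\lambda_P$. By Lemma
\ref{geom}(c), two passages at distance less than $T$ differ by an element of
the stabilizer. This element maps one centre to the other, so the passages
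coincide. Thus \eqref{cap} gives
$$\nu[R_P(y)]=(y+o(1))\lambda_P,$$
uniformly in short $P$. Since $c_\alpha P$ is the minimum of $q(g,h)$ over the
obstacles, we obtain
\begin{equation}\label{tail}
\mathbb P\big(c_\alpha P>c(x)\big)\le e^{-(x-o(1))\lambda_P}.
\end{equation}
There are $O(e^t)$ geodesics with $\lambda_P\le t$. For the reciprocal ones
this is the count of segments of length at most $t$ between elliptic points.
So the sum of \eqref{tail} over short $P$ with $\lambda_P>t$ tends to zero as
$t\to\infty$, uniformly for large $L$.

Now take finitely many fixed $P$ and numbers $y_P>0$. Distinct closed
geodesics are at positive distance in the unit tangent bundle, so \eqref{cap}
applies to the union of the $R_P(y_P)$. The probability that no model block
passes through this union tends to $\exp(-\sum y_P\lambda_P)$. W.h.p.\ neither
the remainder nor the end arcs of the blocks come within $O(r)$ of these
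geodesics. Replacing a block by its model changes the relevant values of $q$
by $o(1/L)$. Hence the variables $c_\alpha P/c(1)$ converge jointly in law to
the independent variables $E_P/\lambda_P$.

Together with Lemma \ref{trap} and the tail bound, this proves the convergence
of the point process and \eqref{law} for $x>1$. By the prime geodesic theorem
$\sum e^{-\lambda_P}=\infty$, so the product in \eqref{law} tends to zero as
$x$ decreases to $1$. The case $x\le1$ follows by monotonicity.
\end{proof}

\end{document}
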